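\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\cJ}{\mathcal{J}_{\theta,\vp(\cdot)}}
\newcommand{\HJ}{\mathcal{H}_{\cJ}}
\newcommand{\cA}{\mathcal{A}_{\vp(\cdot)}}
\newcommand{\W}{W^{1,\vp(\cdot)}}
\newcommand{\Wloc}{W^{1,\vp(\cdot)}_{\mathrm{loc}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title[Removable sets without the obstacle problem]{Removable sets under Musielak--Orlicz growth\\ without the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35J70, 35B60}
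\keywords{Removable sets, Musielak--Orlicz growth, Intrinsic Hausdorff measures}

\begin{document}

\begin{abstract}
Chlebicka and Karppinen proved that null sets of an intrinsic Hausdorff measure are removable for H\"older continuous solutions of elliptic equations with Musielak--Orlicz growth. We give a short proof of their theorem by testing the equation with a cut-off function that depends on the solution. No existence or regularity theory is used. The operator need not be monotone, and the energy need not be assumed finite near the exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Objectives}
This note gives an elementary proof of the removability theorem of Chlebicka and Karppinen \cite[Theorem~1]{CK} for the equation
\begin{equation}\label{eq}
-\diver A(x,Du)=0
\end{equation}
in a bounded open set $\Omega\subset\rn$, $n\ge2$. The growth of $A$ is governed by a function $\vp(x,s)$ from the class studied in \cite{HH}, which contains the power, variable exponent, Orlicz and double phase models.

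\emph{Removability.} Suppose that a $\theta$-H\"older function solves \eqref{eq} outside a closed set $E$. How small must $E$ be for the equation to hold across it? For harmonic functions and $\theta<1$ the answer is due to Carleson \cite{Ca}: $\mathcal{H}^{n-2+\theta}(E)=0$. For equations with $p$-growth, Koskela and Martio \cite{KM} gave a condition in terms of Minkowski content, and Kilpel\"ainen and Zhong \cite{KZ} found the sharp condition $\mathcal{H}^{n-p+\theta(p-1)}(E)=0$. Later work covers weighted equations \cite{MQM}, variable exponents \cite{FS,Ly}, Orlicz growth \cite{CL} and double phase growth \cite{CDF}. The theorem of \cite{CK} handles general $\vp$ by means of an intrinsic Hausdorff measure of the kind introduced in \cite{DFM}.

\subsection*{Main result}
Let $A\colon\Omega\times\rn\to\rn$ be measurable in $x$ and continuous in $z$. We assume that there are $c_1,c_2>0$ such that
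\begin{equation}\label{growth}
|A(x,z)|\le c_1\frac{\vp(x,|z|)}{|z|},\qquad A(x,z)\cdot z\ge c_2\,\vp(x,|z|)
\end{equation}
for a.e.\ $x\in\Omega$ and all $z\ne0$. For $\theta\in(0,1]$, let $\HJ$ be the Hausdorff-type measure in which a ball $B\subset\Omega$ of radius $r$ has the weight
\begin{equation}\label{J}
\cJ(B)=r^{-\theta}\int_B\vp(x,r^{\theta-1})\dx.
\end{equation}
The remaining definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:haus}.

\begin{theorem}\label{thm:main}
Let $\vp$ be a convex $\Phi$-function on $\Omega$ satisfying {\rm(A0)}, {\rm(A1)}, {\rm(aInc)}$_p$ and {\rm(aDec)}$_q$, where $1<p\le q\le n$, and let $A$ satisfy \eqref{growth}. Let $\theta\in(0,1]$, and let $E\subset\Omega$ be relatively closed with $\HJ(E)=0$. Assume that $u\in C(\Omega)\cap\Wloc(\Omega\setminus E)$ and that, for some $C_u>0$,
\begin{equation}\label{holder}
|u(x)-u(y)|\le C_u|x-y|^\theta\qquad\text{whenever }x\in\Omega,\ y\in E.
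\end{equation}
If $u$ solves \eqref{eq} in $\Omega\setminus E$, then $u$ is $\cA$-harmonic in $\Omega$. If in addition $u\in\W(\Omega\setminus E)$, then $u\in\W(\Omega)$ and the equation holds against all test functions in $\W_0(\Omega)$.
\end{theorem}

Theorem~1 of \cite{CK} is the case in which $u\in\W(\Omega\setminus E)$ and $A$ is also strictly monotone. Its corollary follows as well.

\begin{corollary}
For $\vp$, $A$, $\theta$ and $E$ as in Theorem~\ref{thm:main}, every function of class $C^{0,\theta}(\Omega)$ that is $\cA$-harmonic off $E$ is $\cA$-harmonic throughout $\Omega$.
\end{corollary}

\subsection*{Special cases}
Condition (A1) and the bound $q\le n$ enter only through Lemma~\ref{lem:A1}, whose conclusion is trivial when $\vp$ does not depend on $x$.

\subsubsection*{Power and Orlicz growth}
For $\vp(x,s)=s^p$ the weight \eqref{J} is a multiple of $r^{n-p+\theta(p-1)}$. We thus get a new proof that the condition of \cite{KZ} is sufficient, for every $1<p<\infty$. For $\vp(x,s)=G(s)$ the weight is a multiple of $r^{n-\theta}G(r^{\theta-1})$.

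\subsubsection*{Inhomogeneous growth}
The theorem applies to $s^{p(x)}$ when $p$ is log-H\"older continuous and $1<\inf p\le\sup p\le n$. It also applies to $s^p+a(x)s^q$ when $0\le a\in C^{0,\alpha}(\Omega)$, $1<p\le q\le n$ and $q/p\le1+\alpha/n$. More examples are listed in \cite{CK}.

\subsection*{Methods and remarks on supersolutions}
The proof in \cite{CK} follows the scheme of \cite{KZ}. One solves an obstacle problem with obstacle $u$ and bounds the oscillation of its solution by a supremum estimate and the weak Harnack inequality. One then shows that the Riesz measure of this solution vanishes, and identifies the solution with $u$ by monotonicity. The most economical version of the scheme known to us is due to Borowski, Elenius, Sch\"atzler and Stolnicki \cite{BESS}, who treat $p$-parabolic equations. They replace the Harnack inequality by a truncation argument, but still need a continuous solution of the obstacle problem, its Riesz measure, and monotonicity.

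We use none of these tools and work with $u$ alone. An ordinary cut-off $\zeta$ around a ball of radius $r$ meeting $E$ produces an error $A(x,Du)\cdot D\zeta$ of size $|A(x,Du)|/r$, for which no adequate bound is available in advance. By \eqref{holder}, however, $u/r^\theta$ has bounded oscillation near the ball, so we can subtract it inside the cut-off. This adds to the error a negative multiple of $r^{-\theta}A(x,Du)\cdot Du$, which dominates wherever $|Du|$ is large compared with $r^{\theta-1}$. The outcome is the pointwise bound
\[
A(x,Du)\cdot D\zeta\le c\,r^{-\theta}\vp(x,r^{\theta-1}),
\]
whose right-hand side is the integrand in \eqref{J}. The bound is one-sided, so we prove the following statement and then apply it to $u$ and $-u$.

\begin{theorem}\label{thm:super}
Let $\vp$, $A$, $\theta$ and $E$ be as in Theorem~\ref{thm:main}. If $u\in C(\Omega)$ satisfies \eqref{holder} and is a supersolution of \eqref{eq} in $\Omega\setminus E$, then it is a supersolution in $\Omega$.
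\end{theorem}

Several older ideas lie behind the argument. Cutting off along a Hausdorff covering is classical for linear equations; see \cite{HP}. The idea of surrounding a ball by a surface adapted to $u$, so that the flux through it is controlled by the oscillation of $u$, goes back in the linear case to Gerver and Landis \cite{GL}. Our cut-off can be seen as an explicit one-sided substitute for such a surface. Gaining a sign by putting a truncation of $u$ into the test function is a standard device, used also in \cite{BESS}. We do not know of an earlier use of the cut-off \eqref{zeta}, but we have not compared it in detail with the proofs in \cite{GL,MQM}. The two lemmas of Section~\ref{sec:prelim} are known facts about the function spaces, cf.\ \cite{ACGY,HH,HHT}, and we include their proofs. Beyond measure theory, we take for granted only the chain and product rules and the description of $W^{1,1}_{\rm loc}$ by absolute continuity on lines.

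\subsection*{Organization}
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:haus} records two properties of the weight \eqref{J}. The cut-off is constructed, and both theorems are proved, in Section~\ref{sec:rem}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Balls are open, and $2B$ has the same center as $B$ and twice its radius. We write $t_+=\max\{t,0\}$. The letter $c$ stands for a positive constant that may change between occurrences. Unless we say otherwise, it depends only on $n$, $C_u$ and the constants in the assumptions on $A$ and $\vp$. We disregard throughout, also in suprema and infima, the null set of points $x$ at which a pointwise assumption on $A$ or $\vp$ fails.

\subsection{Generalized Orlicz functions}
A function $\vp\colon\Omega\times[0,\infty)\to[0,\infty)$ is a \emph{convex $\Phi$-function} if it is measurable in $x$ and, for a.e.\ $x$, the function $\vp(x,\cdot)$ is convex and nondecreasing, vanishes at $0$ and tends to $\infty$ at $\infty$. For a ball $B$, let $\vp_B^+(s)$ and $\vp_B^-(s)$ be the supremum and the infimum of $\vp(\cdot,s)$ over $B\cap\Omega$, and put $(\vp_B^-)^{-1}(\tau)=\inf\{s\ge0:\vp_B^-(s)\ge\tau\}$. The standing assumptions require constants $\beta\in(0,1)$ and $L_p,L_q\ge1$ such that
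\begin{itemize}
\item[(A0)] $\vp(x,\beta)\le1\le\vp(x,1/\beta)$;
\item[(A1)] $\vp_B^+(\beta s)\le\vp_B^-(s)$ for all balls $B$ and all $s$ with $1\le s\le(\vp_B^-)^{-1}(1/|B|)$;
\item[(aInc)$_p$] $\vp(x,\lambda s)\le L_p\lambda^p\vp(x,s)$ for $0<\lambda\le1$ and $s\ge0$;
\item[(aDec)$_q$] $\vp(x,\lambda s)\le L_q\lambda^q\vp(x,s)$ for $\lambda\ge1$ and $s\ge0$.
\end{itemize}
Letting $z\to0$ in \eqref{growth} and using (aInc)$_p$ gives $A(x,0)=0$. From (A0) and (aDec)$_q$ we get
\begin{equation}\label{one}
c^{-1}\le\vp(x,1)\le c.
\end{equation}
By convexity, $\vp(x,s)/s$ is nondecreasing in $s$. Considering the cases $t\le s$ and $t>s$ separately, we see that
\begin{equation}\label{young}
\frac{\vp(x,s)}{s}\,t\le\vp(x,s)+\vp(x,t)\qquad(s>0,\ t\ge0).
\end{equation}
For the same reason, \eqref{young} holds with $\vp_B^-$ in place of $\vp(x,\cdot)$. By \eqref{growth} and \eqref{young},
\begin{equation}\label{Ayoung}
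t\,|A(x,z)|\le c_1\big(\vp(x,|z|)+\vp(x,t)\big)\qquad(z\in\rn,\ t\ge0).
\end{equation}

The first lemma is a form of the condition usually called (A1-$n$).

\begin{lemma}\label{lem:A1}
Let $\Lambda>0$ and let $B\subset\Omega$ be a ball of radius $r$. Then $\vp_B^+(s)\le c\,(1+\vp_B^-(s))$ for $0\le s\le\Lambda/r$, where $c$ depends also on $\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{one}, (aDec)$_q$ and $q\le n$, there is $c_0$ with $\vp(x,t)\le c_0t^n$ for $t\ge1$. Fix $\kappa\in(0,1)$ such that $c_0(\kappa\Lambda)^n|B_1(0)|<1$. If $\kappa s\le1$, then $\vp_B^+(s)\le c_0\kappa^{-n}$. Otherwise $\vp_B^-(\kappa s)\le c_0(\kappa\Lambda/r)^n<1/|B|$. Thus (A1) applies at $\kappa s$, and
$\vp_B^+(s)\le c\,\vp_B^+(\beta\kappa s)\le c\,\vp_B^-(\kappa s)\le c\,\vp_B^-(s)$.
\end{proof}

\subsection{Functional setting}
Let $U\subset\Omega$ be open. The space $L^{\vp(\cdot)}(U)$ consists of the measurable $f$ with $\int_U\vp(x,|f|)\dx<\infty$, and its norm is $\inf\{\lambda>0:\int_U\vp(x,|f|/\lambda)\dx\le1\}$. By \eqref{one} and (aDec)$_q$ it is a vector space containing all bounded measurable functions. The space $\W(U)$ consists of those $w\in W^{1,1}(U)$ for which $w$ and $|Dw|$ lie in $L^{\vp(\cdot)}(U)$, normed by the sum of the two norms. Its local version is $\Wloc(U)$, and $\W_0(U)$ is the closure of $C_c^\infty(U)$ in $\W(U)$.

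A \emph{supersolution} of \eqref{eq} in $U$ is a function $u\in\Wloc(U)$ such that
\begin{equation}\label{super}
\int_UA(x,Du)\cdot Dw\dx\ge0
\end{equation}
for all nonnegative $w\in C_c^\infty(U)$. It is a \emph{solution} if the integral vanishes for all $w\in C_c^\infty(U)$. Continuous solutions are called \emph{$\cA$-harmonic}.

\begin{lemma}\label{lem:test}
If $u$ is a supersolution in $U$, then \eqref{super} holds for every bounded nonnegative $w\in\W(U)$ with compact support in $U$.
\end{lemma}

\begin{proof}
Let $\rho_\delta$ be the standard mollifier, with $\delta<\frac13\dist(\supp w,\partial U)$. Put $w_\delta=w*\rho_\delta$ and $f=\vp(\cdot,|Dw|)\in L^1(U)$. Then \eqref{super} holds for $w_\delta$, and $|Dw_\delta|\le\Lambda/\delta$ with $\Lambda=\Lambda(n,\|w\|_\infty)$.

Take $x$ with $s:=\frac12|Dw_\delta(x)|>0$ and let $B=B_\delta(x)$. By \eqref{young} for $\vp_B^-$,
\[
\frac{\vp_B^-(s)}{s}\,|Dw(y)|\le\vp_B^-(s)+f(y)\qquad\text{for a.e. }y\in B.
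\]
Integrate against $\rho_\delta(x-y)$. Since $(|Dw|*\rho_\delta)(x)\ge2s$, we get $\vp_B^-(s)\le(f*\rho_\delta)(x)$. Now \eqref{Ayoung}, (aDec)$_q$ and Lemma~\ref{lem:A1} give
\[
|A(x,Du)\cdot Dw_\delta|\le c\,\big(\vp(x,|Du|)+1+f*\rho_\delta\big),
\]
where $c$ depends on $\Lambda$ but not on $\delta$. The left-hand side vanishes outside a fixed compact subset of $U$, on which the right-hand side converges in $L^1$ as $\delta\to0$. Since $Dw_\delta\to Dw$ a.e., Vitali's theorem lets us pass to the limit in \eqref{super}.
\end{proof}

\section{Intrinsic Hausdorff measures}\label{sec:haus}

\subsection{Definition}
For $E\subset\Omega$ one sets
\[
\HJ(E)=\sup_{\delta>0}\ \inf\sum_j\cJ(B_j),
\]
where the infimum runs over all countable coverings of $E$ by balls $B_j\subset\Omega$ of radii at most $\delta$.

\subsection{Properties of the weight}

\begin{lemma}\label{lem:J}
Let $B\subset\Omega$ be a ball of radius $r\le1$. Then
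\begin{itemize}
\item[(i)] $r^{n-1}\le c\,\cJ(B)$;
\item[(ii)] $r^{-\theta}\int_{2B}\vp(x,r^{\theta-1})\dx\le c\,\cJ(B)$, provided that $2B\subset\Omega$.
\end{itemize}
In particular, $\HJ(E)=0$ implies $\mathcal{H}^{n-1}(E)=0$, and hence $|E|=0$.
\end{lemma}

\begin{proof}
Let $s=r^{\theta-1}$, so that $1\le s\le1/r$. Convexity and \eqref{one} give $\vp(x,s)\ge s\,\vp(x,1)\ge s/c$, which proves (i). It also shows that $\vp_B^-(s)\ge1/c$. Hence Lemma~\ref{lem:A1} with $\Lambda=2$ yields $\vp_{2B}^+(s)\le c\,(1+\vp_{2B}^-(s))\le c\,\vp_B^-(s)$, and (ii) follows.
\end{proof}

\section{Removable sets}\label{sec:rem}

In this section $\vp$, $A$, $\theta$ and $E$ are as in Theorem~\ref{thm:main}, and $u\in C(\Omega)\cap\Wloc(\Omega\setminus E)$ satisfies \eqref{holder}. Gradients are taken in $\Omega\setminus E$. As $|E|=0$, they are defined a.e.\ in $\Omega$.

\subsection{Auxiliary results}
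The equation plays no role in this subsection.

\begin{lemma}\label{lem:point}
For a.e.\ $x\in\Omega$, all $z\in\rn$ and all $t\ge0$,
\[
t\,|A(x,z)|-A(x,z)\cdot z\le c\,\vp(x,t).
\]
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Put $\tau=c_1t/c_2$. By \eqref{growth}, the left-hand side is at most $c_2(\tau-|z|)\,\vp(x,|z|)/|z|$. This is nonpositive if $|z|\ge\tau$. If $|z|<\tau$, it is at most $c_2\vp(x,\tau)\le c\,\vp(x,t)$, because $\vp(x,s)/s$ is nondecreasing.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:cut}
For every compact $K\subset\Omega$ there are functions $\zeta_k\in C(\Omega)\cap\Wloc(\Omega\setminus E)$ with values in $[0,1]$, each vanishing in a neighborhood of $E\cap K$, such that as $k\to\infty$
\[
\zeta_k\to1\ \text{ a.e.\ in }\Omega\qquad\text{and}\qquad\varepsilon_k:=\int_\Omega\big(A(x,Du)\cdot D\zeta_k\big)_+\dx\to0.
\]
\end{lemma}

\begin{proof}
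\emph{One ball.} Let $B=B_r(x_0)$ meet $E$, with $r\le1$ and $2B\subset\Omega$. Applying \eqref{holder} at a point of $B\cap E$, we get $\osc_{2B}u\le2C_u(3r)^\theta\le Mr^\theta$, where $M=6C_u$. With $T(t)=\min\{t_+,1\}$, define
\begin{equation}\label{zeta}
\zeta_B(x)=T\left(3\,\frac{|x-x_0|-r}{r}-\frac{u(x)-\inf_{2B}u}{Mr^\theta}\right),\qquad x\in2B.
\end{equation}
The second fraction lies in $[0,1]$. Hence $\zeta_B=0$ in $B$, and $\zeta_B=1$ where $|x-x_0|\ge5r/3$. Extend $\zeta_B$ by $1$ to the rest of $\Omega$.

By the chain rule, $\zeta_B\in C(\Omega)\cap\Wloc(\Omega\setminus E)$, and $D\zeta_B=0$ a.e.\ outside the set $\{0<\zeta_B<1\}\subset2B$. Almost everywhere in that set,
\[
D\zeta_B=\frac3r\,\frac{x-x_0}{|x-x_0|}-\frac{Du}{Mr^\theta},
\]
so Lemma~\ref{lem:point} with $t=3Mr^{\theta-1}$ and (aDec)$_q$ give
\[
A(x,Du)\cdot D\zeta_B\le\frac{3Mr^{\theta-1}|A(x,Du)|-A(x,Du)\cdot Du}{Mr^\theta}\le c\,r^{-\theta}\vp(x,r^{\theta-1}).
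\]
Integrating and using Lemma~\ref{lem:J}(ii), we obtain
\begin{equation}\label{flux}
\int_\Omega\big(A(x,Du)\cdot D\zeta_B\big)_+\dx\le c\,\cJ(B).
\end{equation}

\emph{A covering.} The set $E\cap K$ is compact and $\HJ$-null. Given $k$, we can therefore cover it by finitely many balls $B_j$ that meet it, have radii less than $\min\{1,\frac13\dist(K,\partial\Omega)\}$, and satisfy $\sum_j\cJ(B_j)\le2^{-k}$. Then $2B_j\subset\Omega$. Put $\zeta_k=\prod_j\zeta_{B_j}$, the empty product being $1$. This function vanishes on $\bigcup_jB_j$. All factors lie in $[0,1]$, so the product rule and \eqref{flux} give
\[
\varepsilon_k\le\sum_j\int_\Omega\big(A(x,Du)\cdot D\zeta_{B_j}\big)_+\dx\le c\,2^{-k}.
\]
Finally, $|\{\zeta_k\ne1\}|\le\sum_j|2B_j|\le c\,2^{-k}$ by Lemma~\ref{lem:J}(i). Thus $\zeta_k\to1$ a.e.\ by the Borel--Cantelli lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}
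Write $F=A(\cdot,Du)$. Fix a nonzero $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and take $\zeta_k$ from Lemma~\ref{lem:cut} for $K=\supp\eta$.

Let $w\in C(\Omega)\cap\Wloc(\Omega\setminus E)$ be nonnegative and vanish outside $K$. Then $w\zeta_k$ is supported in $K\cap\supp\zeta_k$, which is a compact subset of $\Omega\setminus E$. By Lemma~\ref{lem:test} it is an admissible test function in $\Omega\setminus E$, and therefore
\begin{equation}\label{basic}
-\int_\Omega\zeta_k\,F\cdot Dw\dx\le\int_\Omega w\,F\cdot D\zeta_k\dx\le\varepsilon_k\|w\|_\infty.
\end{equation}
Both integrands vanish outside that compact set, so they are integrable by \eqref{Ayoung}.

\medskip
\noindent\emph{The energy is locally finite.} We claim that $\vp(\cdot,|Du|)\in L^1_{\rm loc}(\Omega)$. (Under the hypotheses of \cite[Theorem~1]{CK} this is assumed, and the step can be skipped.) Take $w=\eta^q(\max_Ku-u)$ and put $N=2q\|D\eta\|_\infty\osc_Ku$. Where $\eta>0$, Lemma~\ref{lem:point} with $t=N/\eta$, followed by \eqref{growth} and (aDec)$_q$, gives
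\begin{align*}
-2F\cdot Dw&\ge\eta^q\Big(2F\cdot Du-\frac N\eta|F|\Big)\ge\eta^q\Big(F\cdot Du-c\,\vp\Big(x,\frac N\eta\Big)\Big)\\
&\ge c_2\,\eta^q\vp(x,|Du|)-c\,\vp(x,N).
\end{align*}
Where $\eta=0$ we have $Dw=0$, and the resulting inequality is trivial. Inserting it into \eqref{basic} and using Fatou's lemma, we get
\[
\int_\Omega\eta^q\vp(x,|Du|)\dx\le c\int_\Omega\vp(x,N)\dx<\infty.
\]
As $\eta$ is arbitrary, the claim follows.

\medskip
\noindent\emph{Weak derivatives across $E$.} By the claim, \eqref{one}, and \eqref{Ayoung} with $t=1$, we have $F\in L^1_{\rm loc}(\Omega)$. Likewise $Du\in L^1_{\rm loc}(\Omega)$, by \eqref{young} with $s=1$. Recall that a continuous function on an open set belongs to $W^{1,1}_{\rm loc}$ if and only if it is locally absolutely continuous on almost every line parallel to a coordinate axis and its classical partial derivatives are locally integrable; these are then its weak derivatives \cite[Theorem~2.1.4]{Zi}. Since $\mathcal{H}^{n-1}(E)=0$, the projections of $E$ to the coordinate hyperplanes are null, so almost every such line misses $E$. Using the criterion first in $\Omega\setminus E$ and then in $\Omega$, we find that $u\in W^{1,1}_{\rm loc}(\Omega)$. Hence $u\in\Wloc(\Omega)$.

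\medskip
\noindent\emph{Conclusion.} Take $w=\eta$ in \eqref{basic} and let $k\to\infty$. Dominated convergence yields
\[
\int_\Omega F\cdot D\eta\dx\ge0.
\]
By homogeneity this holds for all nonnegative $\eta\in C_c^\infty(\Omega)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
The field $\hat A(x,z)=-A(x,-z)$ also satisfies \eqref{growth}, and $\hat A(x,D(-u))=-A(x,Du)$. So Theorem~\ref{thm:super} applies both to $(A,u)$ and to $(\hat A,-u)$. It shows that $u\in\Wloc(\Omega)$ and
\[
\int_\Omega A(x,Du)\cdot D\eta\dx=0
\]
for all nonnegative $\eta\in C_c^\infty(\Omega)$. Every function in $C_c^\infty(\Omega)$ is a difference of two nonnegative ones, so $u$ is $\cA$-harmonic in $\Omega$.

If $u\in\W(\Omega\setminus E)$, then $u\in\W(\Omega)$ because $|E|=0$. By \eqref{Ayoung}, the integral above is then a bounded linear functional of $\eta\in\W(\Omega)$. It therefore vanishes on all of $\W_0(\Omega)$.\qed

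\end{document}
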